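\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Q{{\mathbb Q}}
\def\1{{\bf 1}}
\def\T{{\mathcal T}}
\def\eps{\varepsilon}
\def\dd{{\mathsf d}}
\def\dt{\langle\theta\rangle}

\begin{document}

\title[Dirichlet heat kernels in uniform domains]{Dirichlet heat kernels of arbitrary subordinate Brownian motions in uniform domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two-sided estimates on the Dirichlet heat kernel of every subordinate Brownian motion in every uniform domain, for all times and all pairs of points. Nothing is assumed about the subordinator, and the constants do not depend on it. Brownian motion may be replaced by any symmetric diffusion with Gaussian or sub-Gaussian heat kernel bounds. The estimate is a factorization in which the two boundary factors are measures and their product is a convolution. Under a lower scaling condition it reduces to a sum of three terms. The usual product form, which holds in smooth domains, can fail in a square for pure jump processes of order two.
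\end{abstract}

\maketitle

\section{Introduction}

When a Markov process is killed on leaving an open set $D$, its transition density $p_D(t,x,y)$ is the Dirichlet heat kernel of its generator in $D$. Exit times, Green functions and eigenfunctions can all be read off from this kernel, but a formula for it is rarely available. One therefore looks for upper and lower bounds that match up to the boundary. The usual answer is that, up to constants,
\begin{equation}\label{e:prod}
p_D(t,x,y)\quad\text{behaves like}\quad \P_x(\tau_D>t)\,\P_y(\tau_D>t)\,p(t,x,y),
\end{equation}
where $\tau_D$ is the exit time from $D$ and $p$ is the free kernel.

For Brownian motion in Lipschitz domains, \eqref{e:prod} is due to Varopoulos \cite{V}. It was extended to diffusions in inner uniform domains in \cite{GS,L}. For isotropic stable processes it was proved in \cite{CKS10} for $C^{1,1}$ sets and in \cite{BGR10} for $\kappa$-fat sets. The papers \cite{BGR14,CKS14,CKSV} treat jump processes whose scaling order stays strictly between $0$ and $2$. Outside this range the known results for jump processes concern half-spaces and smooth sets, under regularity assumptions on the L\'evy measure. Kim and Mimica \cite{KM}, building on \cite{CK,M}, reached the order $2$ for a class of subordinate Brownian motions in $C^{1,1}$ sets. Gaussian components are allowed in \cite{BK}, and the order $0$ in \cite{CKK}.

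In \cite{KM} it is asked how general a discontinuous L\'evy process can be for sharp Dirichlet heat kernel estimates to remain possible. We show that, among subordinate Brownian motions, no condition is needed, and that the boundary need not be smooth. Two things stand in the way. First, the methods used for rough domains rest on Harnack inequalities, and a subordinate Brownian motion need not satisfy even the elliptic one \cite{MM}. Second, \eqref{e:prod} is false in this generality. We show in Section \ref{s:ex} that it fails in a square for one of the examples of \cite{KM}. So the estimate must take a different form.

We now fix the setting. Let $(M,\varrho)$ be a complete, locally compact, geodesic metric space with a Radon measure $m$. The volume $V(x,r):=m(B(x,r))$ of balls is assumed to satisfy $0<V(x,2r)\le C_0V(x,r)$. Let $Y$ be a conservative strong Markov process on $M$ with continuous paths and a continuous symmetric transition density $g_s(x,y)$. We assume that for some $\beta\ge2$ and all $s>0$, $x,y\in M$,
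\begin{equation}\label{e:G}
\frac{e^{-C_0I(s,\varrho(x,y))}}{C_0V(x,s^{1/\beta})}\le g_s(x,y)\le
\frac{C_0e^{-I(s,\varrho(x,y))/C_0}}{V(x,s^{1/\beta})},\qquad I(s,r):=\Big(\frac{r^\beta}{s}\Big)^{\frac1{\beta-1}}.
\end{equation}
The main example is Brownian motion in $\R^d$, with $\beta=2$. Others are diffusions in divergence form with measurable uniformly elliptic coefficients, and Brownian motion on complete manifolds of non-negative Ricci curvature or on the Sierpi\'nski carpet.

Let $S$ be a subordinator independent of $Y$, with Laplace exponent
\[
\phi(\lambda)=\dd\lambda+\int_{(0,\infty)}(1-e^{-\lambda s})\,\mu(ds),\qquad \dd\ge0 .
\]
We write $\eta_t$ for the law of $S_t$ and $\bar\mu(s):=\mu(s,\infty)$. The subordinate process is $X_t:=Y_{S_t}$, and its transition density is $p(t,x,y)=\int_{(0,\infty)}g_s(x,y)\eta_t(ds)$. (If $S$ is a compound Poisson process, $p$ and $p_D$ denote the densities of the absolutely continuous parts.) Put $\tau_D:=\inf\{t>0:X_t\notin D\}$ and $\delta_D(x):=\varrho(x,M\setminus D)$.

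\begin{defn}\rm
A non-empty open set $D\subsetneq M$ is a \emph{uniform domain} with constant $A\ge1$ if any $x,y\in D$ are joined by a curve in $D$, of length at most $A\varrho(x,y)$, with the following property. Each point $z$ of the curve satisfies $\delta_D(z)\ge A^{-1}(l_1\wedge l_2)$, where $l_1$ and $l_2$ are the lengths of the two arcs into which $z$ divides it.
\end{defn}

Bounded Lipschitz domains, domains above Lipschitz graphs, connected exteriors of bounded Lipschitz domains and the von Koch snowflake are uniform. Throughout the paper $D$ is a uniform domain, and
\[
R:={\rm diam}\,D\in(0,\infty],\qquad s_*:=R^\beta,\qquad \hat s:=s\wedge s_* .
\]
In particular $\hat s=s$ when $D$ is unbounded.

We write $f\asymp F$ if $C^{-1}F\le f\le CF$. If $F^\kappa$ depends on a parameter $\kappa>0$, then $f\approx F^\kappa$ means that
\[
C^{-1}F^{\kappa_1}\le f\le CF^{\kappa_2}\qquad\text{for some constants }C,\kappa_1,\kappa_2>0 .
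\]
The parameter $\kappa$ always plays the role of the constant in a Gaussian exponent.

Our boundary factor is the measure
\[
\pi_{t,x}(ds):=\P_x(\tau_D>t,\ S_t\in ds).
\]
Its total mass is the survival probability. Here is the main result.

\begin{thm}\label{t:main}
For every subordinator $S$, every $t>0$ and all $x,y\in D$,
\begin{equation}\label{e:main}
p_D(t,x,y)\approx\int_{(0,\infty)}g_{\kappa\hat s}(x,y)\,(\pi_{t/2,x}*\pi_{t/2,y})(ds).
\end{equation}
The constants depend only on $C_0$, $\beta$ and $A$.
\end{thm}

In unbounded domains, then, one passes from $p$ to $p_D$ by replacing $\eta_t=\eta_{t/2}*\eta_{t/2}$ with $\pi_{t/2,x}*\pi_{t/2,y}$. When $S_t=t$ the measure $\pi_{t,x}$ is a point mass, and \eqref{e:main} is the product form. In general, survival changes the law of the clock, and \eqref{e:prod} does not record this.

Under the lower scaling condition of \cite[Section 3]{KM}, the measure $\pi_{t,x}$ is described by two numbers. Given $t>0$, define $\theta=\theta(t)$ by $t\phi(1/\theta)=1$. Let $J$ be the time of the first jump of $S$ larger than $\theta$, and put
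\begin{gather*}
a(t,x):=\P_x(\tau_D>t,\ J>t),\qquad b(t,x):=t^{-1}\E_x[\tau_D\wedge t],\\
\mu_t:=t\1_{(\theta,\infty)}\mu,\qquad
q_k^\kappa(t,x,y):=\int g_{\kappa\hat s}(x,y)\,(\eta_t*\mu_t^{*k})(ds),\quad k=0,1,2 .
\end{gather*}
For unbounded $D$, $q^1_0$ is the free kernel, and $q^1_k$ is the free kernel with $k$ large jumps added. If $D$ is bounded, fix $\Lambda_0\ge1$ such that $\bar\mu(\Lambda_0s_*)\le\mu((s_*,\Lambda_0s_*])$. Such a number always exists.

\begin{thm}\label{t:three}
Suppose that $\theta\le s_*$ and that, for some $C_L,\gamma>0$,
\begin{equation}\label{e:L}
\phi(\lambda/\theta)\ge C_L\lambda^\gamma\phi(1/\theta),\qquad\lambda\ge1 .
\end{equation}
Then, for all $x,y\in D$,
\begin{align*}
p_D(t,x,y)\approx{}& a(t,x)a(t,y)\,q_0^\kappa+\big(a(t,x)b(t,y)+b(t,x)a(t,y)\big)\,q_1^\kappa\\
&+b(t,x)b(t,y)\,q_2^\kappa .
\end{align*}
The constants depend only on $C_0,\beta,A,C_L,\gamma$ and, if $D$ is bounded, on $\Lambda_0$.
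\end{thm}

The three terms count the ends of the path at which the process gets away from the boundary by one large jump. No upper scaling and no regularity of $\mu$ is required. If the tail of $\mu$ is regular, as it is in \cite{KM}, the estimate can be written with the survival probability $\sigma(t,x):=\P_x(\tau_D>t)$ and its time average $b(t,x)$.

\begin{cor}\label{c:reg}
Suppose that there are $c_0,\gamma,\gamma'>0$ such that
\begin{equation}\label{e:reg}
c_0\lambda^{-\gamma'}\le\frac{\bar\mu(\lambda s)}{\bar\mu(s)}\le c_0^{-1}\lambda^{-\gamma}\qquad\text{for }0<s\le\lambda s\le s_* .
\end{equation}
Let $\theta(t)\le s_*$, $x,y\in D$ and $r:=\varrho(x,y)\vee\theta^{1/\beta}$. Then
\[
p_D(t,x,y)\approx\sigma(t,x)\sigma(t,y)\,q_0^\kappa+\frac{t\bar\mu(r^\beta)}{V(x,r)}\big(\sigma(t,x)b(t,y)+b(t,x)\sigma(t,y)\big).
\]
In particular, $p_D(t,x,y)\approx\sigma(t,x)\sigma(t,y)q_0^\kappa$ wherever $b\le C\sigma$ at both points.
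\end{cor}

As in \cite{BGR10,V}, the boundary factors are survival quantities. In a rough domain they are not functions of $\delta_D$ alone. We do not recover the larger classes of domains that are allowed in \cite{GS} for diffusions and in \cite{BGR10,CKS14} for orders below $2$.

The proof uses neither barriers nor a Harnack inequality for $X$. We condition on the subordinator. What remains is the diffusion $Y$, inspected on a closed set of times and killed if it is found outside $D$. We show that the product form holds for this process, uniformly over \emph{all} closed sets of times (Theorem \ref{t:fixed}). We then average over $S$, using only the exchangeability of its jumps.

The iteration in Proposition \ref{p:doub} is modelled on the proofs of Carleson estimates in \cite{CFMS} and on the box method of \cite{BB,Ai}. Cutting a path into three parts is a standard device, used for instance in \cite{KM}. That an early jump can be the best way out of a narrow cone is known from random walks \cite{DW} and from the boundary Harnack principle for diffusions with jumps \cite{CW}.

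Section \ref{s:pre} collects estimates for $Y$. Section \ref{s:key} treats a fixed set of times. The two halves of Theorem \ref{t:main} are proved in Sections \ref{s:up} and \ref{s:low}. Theorem \ref{t:three} and Corollary \ref{c:reg} are proved in Section \ref{s:three}, and Section \ref{s:ex} contains examples.

The letters $c,C$ denote positive constants whose values may change from line to line. We fix a number $\Lambda\ge2$. Through Section \ref{s:low}, constants depend only on $C_0,\beta,A$ and $\Lambda$, unless a subscript says otherwise. Theorem \ref{t:main} needs only $\Lambda=2$.

\section{Preliminary estimates for the diffusion}\label{s:pre}

The following facts are immediate from \eqref{e:G} and volume doubling. There is $n_0$ such that
\begin{align}
g_s(x,y)&\le C(s'/s)^{n_0}g_{Cs'}(x,y),&& 0<s\le s',\label{e:time}\\
g_s(x,y)&\le C_K\,g_{Cs}(x',y'),&&\varrho(x,x')\vee\varrho(y,y')\le Ks^{1/\beta},\label{e:space}\\
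\P_x(\varrho(x,Y_s)>r)&\le Ce^{-cI(s,r)},&& r,s>0.\label{e:tail}
\end{align}

Let $\Q^s_{x,y}$ be the unnormalized bridge measure of $Y$ on $C([0,s],M)$; see \cite{FPY}. It has mass $g_s(x,y)$ and finite-dimensional densities $g_{u_1}(x,z_1)\cdots g_{s-u_n}(z_n,y)$. Time reversal maps it to $\Q^s_{y,x}$. For a closed set $\T$ with $\{0,s\}\subset\T\subset[0,s]$, put
\[
k_\T(x,y):=\Q^s_{x,y}(Y_u\in D\text{ for all }u\in\T).
\]
Thus $g^D_s:=k_{[0,s]}$ is the Dirichlet heat kernel of $Y$. The exit time of $Y$ from $D$ is denoted by $\tau^Y_D$.

\begin{lemma}\label{l:geo}
Let $\eps_0:=1/(12\Lambda A)$, $0<s\le\Lambda s_*$ and $\ell:=s^{1/\beta}$.
\begin{itemize}
\item[(a)] If $x\in\overline D$ and $0<r\le\Lambda R$, then $B(x,2r)$ contains a ball of radius $\eps_0r$ on which $\delta_D\ge\eps_0r$. Consequently $\P_x(\delta_D(Y_s)\ge\eps_0\ell)\ge c$.
\item[(b)] If $\delta_D(x)\wedge\delta_D(y)\ge\eps\ell$, then $g^D_s(x,y)\ge c_\eps\,g_{c_\eps s}(x,y)$.
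\item[(c)] There is $p_0>0$ such that for all $x\in D$,
\[
\P_x\big(\tau^Y_D>s,\ \delta_D(Y_s)\ge\eps_0\ell\big)\ge c\,\big(1\wedge\delta_D(x)/\ell\big)^{p_0}.
\]
\item[(d)] $\P_x(Y_s\in\overline D,\ \delta_D(Y_s)<\eps\ell)\le\omega(\eps)$ for all $x\in M$. Here $\omega$ depends only on $C_0,\beta,A,\Lambda$, and $\omega(0+)=0$. In particular $m(\partial D)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose $x'\in D$ with $\varrho(x,x')<r/2$, and $y\in D$ with $\varrho(x',y)\ge r/(3\Lambda)$. On a uniform curve from $x'$ to $y$, let $z$ be the point at arclength $r/(6\Lambda)$ from $x'$. Then $\delta_D(z)\ge2\eps_0r$, so $B(z,\eps_0r)$ has the required properties. For the second claim, take $r=\ell$ and integrate \eqref{e:G} over this ball.

(b) Hunt's formula gives
\[
g^D_u(z,z')\ge g_u(z,z')-\sup\{g_v(z'',z'):v\le u,\ z''\notin D\}.
\]
By \eqref{e:G} there is therefore a constant $K_0$ such that $g^D_u(z,z')\ge c/V(z,u^{1/\beta})$ whenever $\varrho(z,z')\le u^{1/\beta}$ and $\delta_D(z)\wedge\delta_D(z')\ge K_0u^{1/\beta}$.

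Along a uniform curve from $x$ to $y$ we have $\delta_D\ge\eps\ell/(2A)$. Divide this curve into $N$ arcs of equal length, and put $\ell_N:=(s/N)^{1/\beta}$. We can choose $N\le C_\eps+CI(s,\varrho(x,y))$ so that each arc is shorter than $\ell_N/3$ and $(K_0+1)\ell_N\le\eps\ell/(2A)$. Apply the semigroup property through the balls of radius $\ell_N/3$ around the division points. This gives $g^D_s(x,y)\ge c^N/V(x,\ell)$, and \eqref{e:G} finishes the proof.

(c) If $\delta_D(x)\ge\eps_0(s/2)^{1/\beta}$, then (a) and (b) give
\[
\P_x(\tau^Y_D>u,\ \delta_D(Y_u)\ge\eps_0\ell)\ge c\qquad\text{for }u\in\{s/2,s\}.
\]
In general, let $k\ge0$ be the least integer with $\delta_D(x)\ge\eps_0(2^{-k-1}s)^{1/\beta}$. Apply the last bound successively at the scales $2^{-k}s,2^{-k+1}s,\dots,s$. The probability in (c) is then at least $c^{k+1}$.

(d) Let $K\ge1$, $F:=\{z\in\overline D\cap B(x,K\ell):\delta_D(z)<\eps\ell\}$ and $r\in[\eps\ell,\ell]$. Take a maximal $4r$-separated set $\{z_i\}\subset F$. The balls $B(z_i,2r)$ are disjoint. By (a), each of them contains a ball of comparable measure on which $\eps_0r\le\delta_D<3r$. Hence
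\[
m(F)\le C\,m\big(B(x,3K\ell)\cap\{\eps_0r\le\delta_D<3r\}\big).
\]
For $r=(\eps_0/3)^i\ell$, $i\ge0$, the sets on the right are disjoint. Summing over the admissible $i$ gives $m(F)\le CV(x,3K\ell)/\log(1/\eps)$. By \eqref{e:G} and \eqref{e:tail}, the probability in (d) is at most $C_K/\log(1/\eps)+Ce^{-cK}$. Let $\eps\to0$ and then $K\to\infty$.
\end{proof}

Let $\T$ be the closure of $\{S_u:0\le u\le t\}$. It differs from the range itself by a countable set, and $m(\partial D)=0$. So, almost surely, $\tau_D>t$ if and only if $Y_u\in D$ for all $u\in\T$. Therefore
\begin{equation}\label{e:rep}
p_D(t,x,y)=\E[k_\T(x,y);\,S_t>0].
\end{equation}
We always use this version of $p_D$, which is the one given by Hunt's formula.

\section{Key estimates}\label{s:key}

In this section $\T\subset[0,\infty)$ is an arbitrary non-random closed set containing $0$. For $x\in D$ and $w\ge0$, put
\[
E_w:=\{Y_u\in D\text{ for all }u\in\T\cap[0,w]\},\qquad Z_x(w):=\P_x(E_w).
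\]
The function $Z_x$ is non-increasing. No constant will depend on $\T$ or on $x$.

\begin{prop}\label{p:doub}
For $0<s\le\Lambda s_*$,
\[
Z_x(s/2)\le C\,\P_x\big(E_s,\ \delta_D(Y_s)\ge\tfrac12\eps_0s^{1/\beta}\big).
\]
\end{prop}

\begin{proof}
Denote the probability on the right by $G$. For $j\ge0$ let
\[
s_j:=\tfrac14(1+2^{-j})s,\qquad h_j:=\tfrac12(s_j-s_{j+1})=2^{-j-4}s .
\]
Fix $\eps\le\eps_0$ such that $\omega(\eps)\le2^{-p_0-1}$. By the Markov property and Lemma \ref{l:geo}(c),
\begin{equation}\label{e:deep}
\P_x\big(E_u,\ \delta_D(Y_u)\ge\eps h_j^{1/\beta}\big)\le C2^{jp_0}G\qquad\text{for all }u\le s/2 .
\end{equation}
We claim that
\begin{equation}\label{e:iter}
Z_x(s_j)\le C2^{jp_0}G+2^{-p_0-1}Z_x(s_{j+1}).
\end{equation}

Suppose first that $\T$ contains a point $u\in[s_j-h_j,s_j]$. On $E_u$ we have $Y_u\in D$, and $u-s_{j+1}\ge h_j$. The Markov property at time $s_{j+1}$ and Lemma \ref{l:geo}(d) give
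\[
\P_x\big(E_u,\ \delta_D(Y_u)<\eps h_j^{1/\beta}\big)\le\omega(\eps)Z_x(s_{j+1}).
\]
Adding \eqref{e:deep} and using $Z_x(s_j)\le Z_x(u)$, we get \eqref{e:iter}.

Otherwise $u:=\max(\T\cap[0,s_j])$ is less than $s_j-h_j$. Then $E_{s_j}=E_u$, and $Y_u\in D$ on this event. By the Markov property at time $u$ and Lemma \ref{l:geo}(a),
\[
cZ_x(s_j)\le\P_x\big(E_{s_j},\ \delta_D(Y_{s_j})\ge\eps_0h_j^{1/\beta}\big).
\]
So \eqref{e:iter} again follows from \eqref{e:deep}.

Since $Z_x\le1$, iterating \eqref{e:iter} gives $Z_x(s_0)\le CG\sum_{j\ge0}2^{-j}$.
\end{proof}

In particular $Z_x(s/2)\le CZ_x(s)$. Hence there is $p_1>0$ such that, for $0\le w\le w'\le\Lambda s_*$ with $w'>0$,
\begin{align}
Z_x(w')&\ge c\,(w/w')^{p_1}Z_x(w),\label{e:poly}\\
Z_x(w')&\ge c\,Z_x(w)\qquad\text{if }\T\cap(w,w')=\emptyset .\label{e:gap}
\end{align}
For \eqref{e:gap}, note that $Z_x(w'/2)\ge Z_x(w)$ under its hypothesis. Thus crossing a gap of $\T$ costs only a constant, however long the gap is compared with $w$.

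The bound \eqref{e:poly} already implies that conditioning on survival preserves Gaussian tails.

\begin{lemma}\label{l:tail}
For $0<s\le\Lambda s_*$ and $r>0$,
\[
\P_x(E_s,\ \varrho(x,Y_s)>r)\le CZ_x(s)e^{-cI(s,r)} .
\]
\end{lemma}

\begin{proof}
We may assume that $I(s,r)\ge1$. Let $r_k:=c_1r2^{-k/(2\beta)}$, with $c_1$ chosen so that $\sum_{k\ge0}r_k=r$. If $\varrho(x,Y_s)>r$, then $\varrho(Y_{2^{-k-1}s},Y_{2^{-k}s})>r_k$ for some $k$. By the Markov property, \eqref{e:tail} and \eqref{e:poly}, the probability is at most
\[
C\sum_{k\ge0}Z_x(2^{-k-1}s)e^{-cI(2^{-k-1}s,r_k)}
\le CZ_x(s)\sum_{k\ge0}2^{kp_1}\exp\big(-c2^{k/(2\beta-2)}I(s,r)\big).
\]
The last sum is at most $Ce^{-cI(s,r)}$.
\end{proof}

When $\{0,s\}\subset\T\subset[0,s]$, we write $\check E_w$ and $\check Z_y(w)$ for the corresponding objects built from the reflected set $s-\T$.

\begin{thm}\label{t:fixed}
Let $s>0$ and let $\T$ be closed, with $\{0,s\}\subset\T\subset[0,s]$. Then for all $x,y\in D$,
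\[
k_\T(x,y)\approx Z_x(s)\,\check Z_y(\hat s/2)\,g_{\kappa\hat s}(x,y).
\]
\end{thm}

\begin{proof}
\emph{Step 1: $s\le2s_*$.} By \eqref{e:poly} and \eqref{e:time}, it suffices to prove that
\[
k_\T(x,y)\approx Z_x(s/3)\check Z_y(s/3)g_{\kappa s}(x,y).
\]
Let $Y'$ be an independent copy of $Y$ started at $y$, and let $\check E_{s/3}$ refer to $Y'$. Put $z:=Y_{s/3}$, $z':=Y'_{s/3}$ and $\ell:=s^{1/\beta}$. In the middle third of $[0,s]$ we may either drop the constraint or impose it at all times. This gives
\begin{equation}\label{e:sand}
\E\big[g^D_{s/3}(z,z');E_{s/3}\cap\check E_{s/3}\big]\le k_\T(x,y)\le\E\big[g_{s/3}(z,z');E_{s/3}\cap\check E_{s/3}\big].
\end{equation}
By \eqref{e:G}, volume doubling and the triangle inequality, for every small $\eps>0$,
\[
g_{s/3}(z,z')\le\frac{C_\eps}{V(x,\ell)}\exp\big(-c_\eps I(s,\varrho(x,y))+\eps I(s,\varrho(x,z))+\eps I(s,\varrho(y,z'))\big).
\]
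For small $\eps$, Lemma \ref{l:tail} gives $\E_x[e^{\eps I(s,\varrho(x,z))};E_{s/3}]\le CZ_x(s/3)$, and likewise for $y$. This proves the upper bound.

For the lower bound, Proposition \ref{p:doub} and Lemma \ref{l:tail} provide a constant $K$ such that
\[
\P_x\big(E_{s/3},\ \delta_D(z)\ge\ell/K,\ \varrho(x,z)\le K\ell\big)\ge cZ_x(s/3),
\]
and likewise for $y$. On these two events, Lemma \ref{l:geo}(b) and \eqref{e:space} give $g^D_{s/3}(z,z')\ge c\,g_{cs}(x,y)$. Insert this in \eqref{e:sand}.

\emph{Step 2: $s>2s_*$.} Now $D$ is bounded. By Lemma \ref{l:geo}(a), $g_{\kappa s_*}\asymp1/m(D)$ on $D\times D$ for each fixed $\kappa$. Let $w:=\max(\T\cap[0,s-s_*])$ and $\T':=(\T\cap[w,s])-w$. We show that
\begin{equation}\label{e:last}
k_{\T'}(z,y)\asymp\frac{\check Z_y(s_*/2)}{m(D)}\int_Dk_{\T'}(z,y')\,m(dy'),\qquad z\in D .
\end{equation}
Integrating this against $\P_x(E_w,Y_w\in dz)$ then proves the theorem.

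If $s-w\le2s_*$, then \eqref{e:last} is Step 1. Otherwise $\T'$ begins with a gap $(0,u)$ of length $u>s_*$, and the rest of $\T'$ lies in an interval of length less than $s_*$. On $D\times D$, the kernel $g_u$ is comparable to the number $1/V(x,u^{1/\beta})$. So shortening this gap to length $s_*$ multiplies $k_{\T'}$ by a function comparable to a single number. It does not change $\check Z_y(s_*/2)$. Step 1 applies to the shortened set, and \eqref{e:last} follows.
\end{proof}

Suppose that $D$ is bounded, and let $U$ be a ball given by Lemma \ref{l:geo}(a) with $r=R$. Then $m(U)\asymp m(D)$, and $\P_z(\tau^Y_D>s_*)\ge c$ for $z\in U$ by Lemma \ref{l:geo}(c). Theorem \ref{t:fixed} therefore shows that, for $w\in\T$ with $w\ge s_*/2$,
\begin{equation}\label{e:bdd}
c\,\1_U(z)\frac{Z_x(w)}{m(D)}\le k_{\T\cap[0,w]}(x,z)\le C\frac{Z_x(w)}{m(D)},\qquad z\in D .
\end{equation}
For the same $w$, the Markov property then gives
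\begin{equation}\label{e:bdd2}
Z_x(w+s_*)\ge cZ_x(w).
\end{equation}

\section{Upper bound estimates}\label{s:up}

Fix $t>0$ and $x,y\in D$. From now on $\T$ is the closure of the range of $S$ on $[0,t]$, so that $Z_x$ and $\check Z_y$ are random functions. In this section and in the proof of the lower bound we write $s:=S_t$ and $w:=S_{t/2}$, and we work on $\{s>0\}$. Put
\[
W:=Z_x(s)\check Z_y(\hat s/2),\qquad \check W:=Z_x(\hat s/2)\check Z_y(s),\qquad H:=Z_x(w)\check Z_y(s-w).
\]
We have $W\asymp\check W$. For $s\le2s_*$ this follows from \eqref{e:poly}. For $s>2s_*$ it follows from Theorem \ref{t:fixed}, because $k_\T(x,y)=k_{s-\T}(y,x)$.

The reversed process $\check S_u:=S_t-S_{(t-u)-}$, $0\le u\le t$, has the same law as $S$, and its closed range is $s-\T$. The two halves of the path are independent. Hence, for Borel $f\ge0$ with $f(0)=0$,
\begin{equation}\label{e:H}
\E[Hf(s)]=\int f\,d(\pi_{t/2,x}*\pi_{t/2,y}).
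\end{equation}
On the other hand, \eqref{e:rep} and Theorem \ref{t:fixed} give
\begin{equation}\label{e:W}
p_D(t,x,y)\approx\E[W\,g_{\kappa\hat s}(x,y);\,s>0].
\end{equation}
It remains to compare $W$ with $H$. Let
\[
\Omega_1:=\{s-w\le\hat s/2\},\qquad\Omega_2:=\{w\le\hat s/2\},\qquad\Omega_0:=(\Omega_1\cup\Omega_2)^c .
\]

\begin{lemma}\label{l:WH}
We have $W\le CH$ everywhere, and $W\asymp H$ on $\Omega_0$.
\end{lemma}

\begin{proof}
By monotonicity, $W\le H$ on $\Omega_1$ and $\check W\le H$ on $\Omega_2$. On $\Omega_0$ we have $s>\hat s$. So $D$ is bounded, $\hat s=s_*$, and both $w$ and $s-w$ exceed $s_*/2$. Now
\[
k_\T(x,y)=\int_Dk_{\T\cap[0,w]}(x,z)\,k_{(s-\T)\cap[0,s-w]}(y,z)\,m(dz)\asymp\frac H{m(D)}
\]
by \eqref{e:bdd}, while $k_\T(x,y)\asymp W/m(D)$ by Theorem \ref{t:fixed}.
\end{proof}

The upper bound in Theorem \ref{t:main} follows from \eqref{e:H}, \eqref{e:W} and Lemma \ref{l:WH}.

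\section{Lower bound estimates}\label{s:low}

The inequality $H\le CW$ is false path by path, since one half of the clock may be much shorter than the other. We show that it holds on average, even when $S_t$ is given. The next lemma is the counterpart of Proposition \ref{p:doub} in real time.

\begin{lemma}\label{l:exch}
For every subordinator and every $t>0$, almost surely on $\{S_t\le\Lambda s_*\}$,
\[
\E[Z_x(S_{t/4})\mid S_t]\le C\,\E[Z_x(S_t)\mid S_t].
\]
\end{lemma}

\begin{proof}
By a linear change of time we may take $t=1$. Condition on the sizes of all jumps of $S$ in $[0,1]$. These determine $S_1$, and given them, the jump times are independent and uniform on $[0,1]$. All probabilities below refer to this conditional law, and we assume that $S_1\le\Lambda s_*$. Let $\mathcal F_u$ record which jumps have occurred by time $u$, and when. For $j\ge0$ put
\[
u_j:=\tfrac18(1+2^{-j}),\qquad m_j:=\E Z_x(S_{u_j}),\qquad m_*:=\E Z_x(S_1).
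\]
Fix an integer $K\ge2^{2p_1+9}$. We claim that
\begin{equation}\label{e:iter2}
m_j\le C(K2^j)^{2p_1+1}m_*+(128/K)\,m_{j+1}.
\end{equation}
Since $128/K\le2^{-2p_1-2}$ and $m_j\le1$, iterating \eqref{e:iter2} gives $m_0\le Cm_*$, which proves the lemma.

Fix $j$. Let $h:=u_j-u_{j+1}=2^{-j-4}$ and $n:=K2^j$, so that $nh=K/16$. Let $r_1\ge r_2\ge\cdots$ be the sizes of the jumps that have not occurred by time $u_{j+1}$, padded with zeros if necessary. Put
\[
\rho:=\dd+\sum_{i>n}r_i,\qquad L:=r_n\vee(\rho/n).
\]
These are $\mathcal F_{u_{j+1}}$-measurable. Given $\mathcal F_{u_{j+1}}$, the remaining jumps fall in $(u_{j+1},u_j]$ independently, each with the same probability $h'\in[h,2h]$.

\emph{Step 1.} We show that
\begin{equation}\label{e:shallow}
\P(S_{u_j}<L\mid\mathcal F_{u_{j+1}})\le128/K .
\end{equation}
This is trivial if $L=0$. If $L=r_n>0$, the event requires that none of $r_1,\dots,r_n$ falls in $(u_{j+1},u_j]$. This has probability at most $e^{-nh}\le16/K$.

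If $L=\rho/n>r_n$, consider the increase of $S$ over $(u_{j+1},u_j]$ due to the drift and to the jumps $r_i$ with $i>n$. Its mean is at least $h\rho=KL/16\ge2L$, and its variance is at most $2hL\rho$. By Chebyshev's inequality it is less than $L$ with probability at most $8L/(h\rho)=128/K$. This proves \eqref{e:shallow}.

Since $Z_x(S_{u_j})\le Z_x(S_{u_{j+1}})$, it follows that
\[
\E[Z_x(S_{u_j});\,S_{u_j}<L]\le(128/K)\,m_{j+1}.
\]

\emph{Step 2.} Condition on $\mathcal F_{u_j}$, and suppose that $S_{u_j}\ge L$. Call a jump \emph{large} if it is one of $r_1,\dots,r_n$, is not zero, and has not occurred by time $u_j$. The drift and all other future jumps add up to at most $\rho\le nL$.

If there is no large jump, then $S_1\le(n+1)S_{u_j}$, and $Z_x(S_1)\ge cn^{-p_1}Z_x(S_{u_j})$ by \eqref{e:poly}. Otherwise, with probability at least $1/n$, the first large jump to occur is a largest one. Let $r^*$ be its size and $v$ its time. On this event,
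\[
S_{v-}\le(n+1)S_{u_j},\qquad S_1\le S_v+nr^*+nL\le(2n+1)S_v .
\]
Use \eqref{e:poly} from $S_{u_j}$ to $S_{v-}$, then \eqref{e:gap} from $S_{v-}$ to $S_v$, and then \eqref{e:poly} from $S_v$ to $S_1$. (If $S_{u_j}=0$, then $S_{v-}=0$ and the first step is not needed.) We obtain $Z_x(S_1)\ge cn^{-2p_1}Z_x(S_{u_j})$. Therefore
\[
\E[Z_x(S_{u_j});\,S_{u_j}\ge L]\le Cn^{2p_1+1}m_* .
\]
Together with Step 1, this proves \eqref{e:iter2}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:main}]
By \eqref{e:H} and \eqref{e:W}, it suffices to show that $\E[Hf(s)]\le C\E[Wf(s)]$ for bounded Borel $f\ge0$ with $f(0)=0$. Lemma \ref{l:WH} deals with $\Omega_0$. The events $\Omega_1$ and $\Omega_2$ are exchanged by time reversal, and $W\asymp\check W$. So we need only consider $\Omega_1$.

For $n\ge1$, let $v_n$ be the least multiple $u$ of $2^{-n}t$ with $s-S_u\le\hat s/2$. Then $\Omega_1=\{v_n\le t/2\}$. Fix such a multiple $u\le t/2$. On $\{v_n=u\}$,
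\[
H\le Z_x(S_u)\,\check Z_y(\check S_{(t-u)/4})\qquad\text{and}\qquad\check S_{t-u}=s-S_u\le s_* .
\]
The event $\{v_n=u\}$ and the variables $f(s)$ and $Z_x(S_u)$ are functions of $(S_r)_{r\le u}$ and $\check S_{t-u}$. The subordinator $(\check S_r)_{r\le t-u}$ is independent of $(S_r)_{r\le u}$. Apply Lemma \ref{l:exch} to it, and sum over $u$. This gives
\begin{equation}\label{e:vn}
\E[Hf(s);\Omega_1]\le C\,\E\big[Z_x(S_{v_n})\check Z_y(s-S_{v_n})f(s)\big].
\end{equation}

As $n\to\infty$, $v_n$ decreases to $v:=\inf\{u:s-S_u\le\hat s/2\}$, and $S_{v_n}$ decreases to $S_v$. Moreover,
\[
S_{v-}\le s-\hat s/2\le S_v .
\]
First, $Z_x(S_{v_n})\le Z_x(S_v)\le CZ_x(s)$. This follows from \eqref{e:poly} if $s\le2s_*$, and from \eqref{e:bdd2} otherwise. Second, $s-S_{v_n}\ge(s-S_v)/2$ for large $n$, and the set $s-\T$ has no point in $(s-S_v,\hat s/2)$. So \eqref{e:poly} and \eqref{e:gap} give, for large $n$,
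\[
\check Z_y(s-S_{v_n})\le C\check Z_y(s-S_v)\le C\check Z_y(\hat s/2).
\]
The integrand on the right of \eqref{e:vn} is bounded, and its upper limit is at most $CWf(s)$. The reverse Fatou lemma completes the proof.
\end{proof}

\section{Estimates under a lower scaling condition}\label{s:three}

In this section $t$ is fixed, $\theta\le s_*$, and \eqref{e:L} holds. Put $L_*:=(\Lambda_0+10)s_*$ and $\Lambda:=2(\Lambda_0+10)$. If $D$ is unbounded, take $\Lambda_0=1$; then $L_*=\infty$. Constants may now depend also on $C_L$, $\gamma$ and $\Lambda_0$.

Let $S^0$ be $S$ with its jumps larger than $\theta$ removed. It is independent of those jumps. Since $1-e^{-u}\ge\frac12(1\wedge u)$ and $t\phi(1/\theta)=1$,
\begin{equation}\label{e:basic}
t\bar\mu(\theta)+\theta^{-1}\E S^0_t\le2 .
\end{equation}
Hence
\begin{equation}\label{e:typ}
\P(J>t)\ge e^{-2},\qquad\P(S^0_t\le4\theta)\ge\tfrac12,\qquad\P(S_t\le4\theta)\ge\tfrac12e^{-2}.
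\end{equation}
By \eqref{e:L}, for $u\ge t/4$ and $\lambda\ge1$,
\begin{equation}\label{e:small}
\P(S_u\le\theta/\lambda)\le e\,\E e^{-\lambda S_u/\theta}\le\exp(1-C_L\lambda^\gamma/4).
\end{equation}

For $f\ge0$ on $[0,\infty)$, let $f^K(s):=\sup\{f(s'):s/K\le s'\le Ks\}$. For measures on $[0,\infty)$, we write $\nu\preceq\nu'$ if there is a constant $K$ such that
\[
\int f(\hat s)\,\nu(ds)\le K\int f^K(\hat s)\,\nu'(ds)\qquad\text{for all Borel }f\ge0 .
\]
This relation is transitive. It is preserved by sums and by convolution with any measure, because $(s+s')\wedge s_*=(\hat s+s')\wedge s_*$. Put
\[
\Gamma_\kappa(\nu):=\int_{(0,\infty)}g_{\kappa\hat s}(x,y)\,\nu(ds).
\]
By \eqref{e:time}, $\nu\preceq\nu'$ implies $\Gamma_\kappa(\nu)\le C\Gamma_{C\kappa}(\nu')$, with $C$ independent of $\kappa$. We denote the unit mass at $s$ by $\langle s\rangle$.

\begin{lemma}\label{l:order}
\begin{itemize}
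\item[(a)] $\dt*\eta_u\preceq\dt*\eta_{u'}$ for $0\le u\le3t$ and $t/4\le u'\le3t$.
\item[(b)] $\dt\preceq\eta_{t/4}$.
\item[(c)] $\Gamma_\kappa(\eta_u*\nu)\le C\Gamma_{C\kappa}(\dt*\eta_u*\nu)$ for $t/4\le u\le t$ and every measure $\nu$.
\item[(d)] $\mu_t\preceq\1_{[0,\Lambda_0s_*]}\mu_t$ and $\eta_{t/4}\preceq\1_{[0,L_*]}\eta_{t/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $u\le u'$, this holds because $\P(S_{u'-u}\le12\theta)\ge c$ by \eqref{e:typ}. It remains to show that $\eta_{3t}\preceq\eta_{t/4}$. Now $S_{3t}$ is a sum of twelve copies $S^{(i)}$ of $S_{t/4}$, and it is comparable to the largest of them. So $f(S_{3t}\wedge s_*)\le\sum_if^{12}(S^{(i)}\wedge s_*)$.

(b) By \eqref{e:typ} and \eqref{e:small}, $\P(c\theta\le S_{t/4}\le4\theta)\ge c$.

(c) Let $s$ and $s'$ be the variables of $\eta_u$ and $\nu$. The part $s\ge\theta$ is covered by \eqref{e:time}. For $s<\theta$, \eqref{e:time} gives
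\[
g_{\kappa((s+s')\wedge s_*)}\le C(\theta/s)^{n_0}g_{C\kappa((\theta+s')\wedge s_*)},
\]
and $\E(\theta/S_u)^{n_0}\le C$ by \eqref{e:small}. So this part is at most $C\Gamma_{C\kappa}(\dt*\nu)$. Finally, $\dt\preceq\dt*\eta_u$ by (a).

(d) Only bounded $D$ need be considered. The first claim follows from the choice of $\Lambda_0$. For the second, let $T$ be the first passage time of $S$ above $s_*$, and let $u:=t/4$. By the compensation formula,
\begin{align*}
\P(T\le u,\ \Delta S_T>\Lambda_0s_*)&=\bar\mu(\Lambda_0s_*)\,\E[T\wedge u]\\
&\le\mu((s_*,\Lambda_0s_*])\,\E[T\wedge u]\le\P(T\le u,\ \Delta S_T\le\Lambda_0s_*).
\end{align*}
The strong Markov property and \eqref{e:typ} now give
\[
\P(s_*\le S_u\le L_*)\ge c\,\P(T\le u)\ge c\,\P(S_u>L_*).\qedhere
\]
\end{proof}

The next lemma identifies the boundary measure. Put
\[
\xi_x:=a(t,x)\langle0\rangle+b(t,x)\mu_t,\qquad\epsilon:=t\bar\mu(\theta).
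\]

\begin{lemma}\label{l:pi}
For $u\in\{t/4,t\}$,
\[
\dt*\xi_x\preceq\dt*(\1_{[0,L_*]}\pi_{u,x}),\qquad\dt*\pi_{t/4,x}\preceq\dt*\xi_x*\eta_t .
\]
Moreover, $\sigma(t,x)\asymp a(t,x)+\epsilon\,b(t,x)$.
\end{lemma}

\begin{proof}
Let $Z^0$ be the function $Z_x$ built from the closed range of $S^0$, and put $\zeta(v):=\E Z^0(S^0_v)$. Then $\P_x(\tau_D>v,J>v)=e^{-v\bar\mu(\theta)}\zeta(v)$. For $v\le t$,
\begin{equation}\label{e:sig}
\P_x(\tau_D>v,J>v)\le\P_x(\tau_D>v)\le\P_x(\tau_D>v,J>v)+\bar\mu(\theta)\int_0^t\zeta .
\end{equation}
By \eqref{e:basic}, it follows that
\[
a(t,x)\asymp\zeta(t),\qquad b(t,x)\asymp t^{-1}\int_0^t\zeta .
\]

When $S^0$ first exceeds $\theta$, it is at most $2\theta$. With probability at least $1/2$, it gains at most $4\theta$ in a further time $t$. So the strong Markov property and \eqref{e:poly} give
\begin{equation}\label{e:loc}
\zeta(v)\le\E Z^0(S^0_v\wedge\theta)\le C\,\E[Z^0(S^0_v);\,S^0_v\le6\theta],\qquad v\le t .
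\end{equation}
For $v=t/4$, the last expectation is at most $2\E[Z^0(S^0_{t/4});S^0_t\le10\theta]$. Lemma \ref{l:exch}, applied to $S^0$, then gives
\begin{equation}\label{e:loc2}
\E Z^0(S^0_{t/4}\wedge\theta)\le C\zeta(t).
\end{equation}

\emph{The first relation.} By \eqref{e:loc}, the paths with $J>u$ give $\pi_{u,x}$ mass at least $c\zeta(u)\ge c\,a(t,x)$ on $[0,6\theta]$.

Next consider the following paths: $J=v\le u$, $S^0_v\le6\theta$, the jump at time $J$ has size $s\in(\theta,\Lambda_0s_*]$, and $S_u-S_v\le4\theta$. For these, $S_u\in[s,s+10\theta]\subset[0,L_*]$. Also $Z_x(S_u)\ge c\,Z^0(S^0_v)$, by \eqref{e:gap} and \eqref{e:poly}. By \eqref{e:typ} and \eqref{e:loc}, their total weight is at least
\[
c\int_0^u\zeta(v)\,dv\,\mu(ds)\ge c\,b(t,x)\,\mu_t(ds),
\]
where we used that $\zeta$ is non-increasing. Together with Lemma \ref{l:order}(d), this proves the first relation.

Taking $u=t$ and comparing total masses, we get $\sigma\ge c(a+\epsilon b)$. The reverse bound follows from \eqref{e:sig}.

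\emph{The second relation.} Let $T:=\inf\{v:S_v>\theta\}\wedge(t/4)$, so that $T\le J$. We have $Z_x(S_{t/4})\le Z_x(S_T)$. By the strong Markov property and Lemma \ref{l:order}(a),
\[
\dt*\pi_{t/4,x}\preceq\dt*\nu*\eta_t,\qquad\text{where }\nu(ds):=\E[Z_x(S_T);\,S_T\in ds].
\]
On $\{T<J\}$ we have $S^0_{t/4}\wedge\theta\le S_T\le2\theta$. By \eqref{e:loc2}, this part of $\nu$ has mass at most $Ca(t,x)$.

On $\{T=J\}$ we have $S_T\in[s,s+\theta]$, where $s$ is the size of the jump, and $Z_x(S_T)\le Z^0(S^0_J)$. The weight of these paths is at most
\[
\int_0^t\zeta(v)\,dv\,\1_{(\theta,\infty)}(s)\,\mu(ds)\le Cb(t,x)\,\mu_t(ds).
\]
Hence $\dt*\nu\preceq\dt*\xi_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:three}]
The expression in the theorem is $\Gamma_\kappa(\eta_t*\xi_x*\xi_y)$. By Theorem \ref{t:main}, we must compare it with $\Gamma_\kappa(\Pi)$, where $\Pi:=\pi_{t/2,x}*\pi_{t/2,y}$.

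By the Markov property, $\Pi\le\pi_{t/4,x}*\pi_{t/4,y}*\eta_{t/2}$. Lemma \ref{l:order}(c) allows us to insert a factor $\dt$ on the right. Lemmas \ref{l:pi} and \ref{l:order}(a),(b) give
\begin{align*}
\dt*\pi_{t/4,x}*\pi_{t/4,y}*\eta_{t/2}&\preceq\dt*\xi_x*\xi_y*\eta_{5t/2}\\
&\preceq\dt*\xi_x*\xi_y*\eta_{3t/4}\preceq\xi_x*\xi_y*\eta_t .
\end{align*}
This proves the upper bound.

For the lower bound, let $\pi'_x:=\1_{[0,L_*]}\pi_{t/4,x}$. Lemma \ref{l:exch}, applied at time $t/2$, shows that
\[
\pi_{t/2,x}\ge c\,\pi'_x*(\1_{[0,L_*]}\eta_{t/4}).
\]
By Lemmas \ref{l:order}(d),(b),(a) and \ref{l:pi},
\[
\Pi\succeq\pi'_x*\pi'_y*\eta_{t/2}\succeq\dt*\pi'_x*\pi'_y*\eta_{t/4}\succeq\dt*\xi_x*\xi_y*\eta_t .
\]
Lemma \ref{l:order}(c) removes the factor $\dt$. Thus $\Gamma_\kappa(\eta_t*\xi_x*\xi_y)\le C\Gamma_{C\kappa}(\Pi)$ for every $\kappa$. It remains to take $\kappa$ small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:reg}]
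Constants may now depend also on those in \eqref{e:reg}. We have $\phi(\lambda)\asymp\dd\lambda+\lambda\int_0^{1/\lambda}\bar\mu(s)\,ds$. So \eqref{e:reg} implies \eqref{e:L}, with exponent $\gamma\wedge1$. Put $j:=t\bar\mu(r^\beta)/V(x,r)$. We claim that, for each fixed $\kappa$,
\begin{equation}\label{e:q}
cj\le q_0^\kappa\le Cj/\epsilon,\qquad q_1^\kappa\asymp j,\qquad q_2^\kappa\asymp\epsilon j .
\end{equation}

By \eqref{e:basic}, $\E e^{S^0_t/\theta}\le e^4$. The number $N$ of jumps larger than $\theta$ in $[0,t]$ is Poisson with mean $\epsilon\le2$. Hence, for $\theta\le s\le s_*$,
\[
\P(S_t>s)\le Ce^{-s/(2\theta)}+\E\Big[N\,\frac{\bar\mu(s/(2N))}{\bar\mu(\theta)};\,N\ge1\Big]\le C\,\frac{\bar\mu(s)}{\bar\mu(\theta)} .
\]
For $s<\theta$ the final bound is trivial. The same tail bound holds for $\dt$ and for $\mu_t/\epsilon$. It therefore holds for the probability measures $\dt*\eta_t*(\mu_t/\epsilon)^{*k}$, $k\le2$.

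Integrate $g_{\kappa\hat s}(x,y)$ against these measures. Treat separately the region $\hat s\ge r^\beta$ and the dyadic intervals below $r^\beta$. On the $i$-th such interval, the Gaussian factor $\exp(-c2^{i/(\beta-1)})$ absorbs all powers of $2^i$. With Lemma \ref{l:order}(c), this gives $q_k^\kappa\le C\epsilon^{k-1}j$.

For the lower bounds, \eqref{e:reg} provides a constant $K$ such that
\[
\mu(\{s'>s:\ s'\wedge s_*\le Ks\})\ge\tfrac12\bar\mu(s),\qquad s\le s_* .
\]
Take one large jump from this set with $s=r^\beta$. For $q_2^\kappa$, take the second one from this set with $s=\theta$. By \eqref{e:typ}, the rest of the clock is at most $4\theta$ with probability bounded below. The total, cut at $s_*$, is then comparable to $r^\beta$, and there $g_{\kappa\hat s}(x,y)\ge c/V(x,r)$. This proves \eqref{e:q}.

Write $a_x,b_x,\sigma_x$ for $a(t,x),b(t,x),\sigma(t,x)$. By Theorem \ref{t:three} and \eqref{e:q},
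\[
p_D(t,x,y)\approx a_xa_y\,q_0^\kappa+(a_xb_y+b_xa_y+\epsilon b_xb_y)\,j .
\]
By Lemma \ref{l:pi}, the bracket is comparable to $\sigma_xb_y+b_x\sigma_y$. Since $\epsilon q_0^\kappa\le Cj$, we may also replace $a_xa_y$ by $\sigma_x\sigma_y$. The last assertion of the corollary follows from $j\le Cq_0^\kappa$.
\end{proof}

\section{Examples}\label{s:ex}

Let $Y$ be Brownian motion in $\R^d$ with generator $\Delta$. If $D$ is unbounded, then $q_0^\kappa(t,x,y)=\kappa^{-d/2}p(t,0,(x-y)/\sqrt\kappa)$.

\smallskip
\noindent(1) \emph{Orders strictly between $0$ and $2$.} Suppose that \eqref{e:reg} holds and that $\bar\mu(s)\asymp\phi(1/s)$, as for stable processes. Then $\epsilon\asymp1$, so $b\asymp\sigma$ by Lemma \ref{l:pi}. Corollary \ref{c:reg} gives the product form of \cite{BGR10,CKS14}.

\smallskip
\noindent(2) \emph{Order $2$ in smooth domains.} Let $D$ be a bounded $C^{1,1}$ domain, and let $\phi$ be as in \cite[Theorem 1.3]{KM}. Then $\bar\mu(s)\asymp\phi(1/s)-s^{-1}\phi'(1/s)$ for small $s$ (see \cite[Lemma 2.6]{M}), and \eqref{e:reg} holds. By \cite[Lemma 5.1]{KM}, for small $t$,
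\[
\sigma(t,x)\asymp1\wedge\big(t\phi(\delta_D(x)^{-2})\big)^{-1/2}.
\]
Integration in $t$ gives $b\asymp\sigma$. We again get the product form, in agreement with \cite{KM}.

\smallskip
\noindent(3) \emph{Order $2$ in a square.} Let $D=(0,1)^2$ and $\phi(\lambda)=\lambda/\log(1+\lambda)-1$. This pure jump example is taken from \cite[Section 8]{KM}, and it satisfies \eqref{e:reg}. We show that the product form fails, whatever dilation of $x-y$ is allowed.

Let $x_t:=\theta(t)^{1/2}(1,1)$, and let $y$ be the centre of $D$. As $t\to0$ we have $t\phi(\lambda/\theta(t))\to\lambda$. Hence $S_{ut}/\theta(t)\to u$ in probability, for each $u>0$. Let $h(u)\asymp1\wedge u^{-1}$ be the probability that $Y$, started at $(1,1)$, stays in the quadrant until time $u$. Then $\sigma(ut,x_t)\to h(u)$. Indeed, for the lower limit we require $Y$ to stay in $D$ until time $S_{ut}$. For the upper limit we inspect $X$ at finitely many times and then refine the set of times. Therefore, for $u\ge2$,
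\[
\lim_{t\to0}\frac{b(ut,x_t)}{\sigma(ut,x_t)}=\frac1{uh(u)}\int_0^uh(v)\,dv\asymp\log u .
\]
For small $t$, Corollary \ref{c:reg} gives $p_D(ut,x_t,y)\ge c\,ut\,b(ut,x_t)$. On the other hand, for each $\kappa>0$,
\[
p(ut,0,\kappa(x_t-y))\le C_\kappa\,\E[S_{ut}\wedge1]\le C_\kappa ut .
\]
Since $u$ is arbitrary, the ratio
\[
\frac{p_D(t,x,y)}{\sigma(t,x)\sigma(t,y)\,p(t,0,\kappa(x-y))}
\]
is unbounded on $(0,1]\times D\times D$. Thus the second term in Corollary \ref{c:reg} cannot be dropped.

\smallskip
\noindent(4) \emph{All times in unbounded domains.} The relativistic stable process has $\phi(\lambda)=(1+\lambda)^{\alpha/2}-1$. It has order $\alpha$ at small scales and order $2$ at large scales, and \eqref{e:reg} fails at large scales. But \eqref{e:L} holds for all $t$, with $\gamma=\alpha/2$. So Theorem \ref{t:three} gives two-sided estimates for all $t>0$ in every unbounded uniform domain, for example in a Lipschitz cone. The same is true for truncated stable subordinators, and for a positive drift plus any pure jump subordinator with finite mean.

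\smallskip
\noindent(5) \emph{No scaling.} Theorem \ref{t:main} also covers geometric stable processes, compound Poisson clocks, and the subordinate Brownian motion of \cite{MM} for which the elliptic Harnack inequality fails. The constants are the same in all these cases.

\end{document}
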